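\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[M-tameness and cohomological tameness]
{M-tame functions with vanishing cycles at infinity in every compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A regular function on an affine manifold is M-tame if large spheres cut its
fibres transversally, and cohomologically tame if some compactification has no
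vanishing cycles at infinity. N\'emethi and Sabbah raised the question of
comparing the two conditions. We prove that the first does not imply the
second, in every dimension at least $4$. The obstruction is a rigidity lemma for
affine fibres which applies to all compactifications at once.
\end{abstract}

\maketitle

\section{Introduction}

Since Broughton's work \cite{Br} in the 1980s, much of the global theory of
polynomial functions has relied on a tameness hypothesis, which guarantees that
the topology of the fibres changes only at critical points. Two such hypotheses
are in common use for a regular function $f:U\to\bC$ on an arbitrary affine
manifold. {\em M-tameness}, due to N\'emethi and Zaharia \cite{NZ}, requires
that the fibres be transversal to large spheres in some embedding of $U$.
{\em Cohomological tameness}, due to Sabbah \cite{Sa1}, requires that some
compactification of $f$ have no vanishing cycles at infinity. Each of them
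gives the finiteness of the Brieskorn lattice and the semi-continuity of the
spectrum at infinity \cite{Sa1,NS}. A recent account of these notions is
\cite[\S 6.5]{Sa2}.

In the introduction of \cite{NS}, N\'emethi and Sabbah left open whether either
condition is stronger than the other, and they called a function {\em weakly
tame} if it satisfies one of the two. We show here that the conditions are not
equivalent. Two general results are needed:

\begin{itemize}
\item[$-$] {\em rigidity at infinity}: if a morphism contracts a smooth fibre of
$f$ to a point which lies on no polynomial curve, but does not contract the
general fibre, then every compactification has vanishing cycles at infinity
along a set of dimension at least $\dim U-2$ (Theorem \ref{t:rigid});

\item[$-$] {\em star-shaped embeddings}: a contractible affine manifold of the
form $Z\times\bC$, of dimension at least $3$, has a closed algebraic embedding
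in which the squared distance to the origin has a single critical point
(Theorem \ref{t:star}).
\end{itemize}

Applying both to the degeneration of an exotic affine space to one of its
tangent spaces, we obtain:

\begin{itemize}
\item[$-$] in every dimension $\dim U\ge 4$, {\em an M-tame function which is not
cohomologically tame} (Theorem \ref{t:main});

\item[$-$] in every even dimension $\dim U\ge 6$, such a function with {\em any
prescribed total Milnor number} $\mu\ge1$ (Theorem \ref{t:mu}).
\end{itemize}

The earlier comparison results concern one fixed compactification.
Parusi\'nski \cite{Pa} proved that a polynomial has no vanishing cycles at
infinity in the standard projective compactification exactly when it satisfies
the Malgrange condition, which implies M-tameness. The implication persists for
the projective closure of any embedding of any $U$ (Proposition \ref{p:ample}).
P\u aunescu and Zaharia \cite{PZ} found M-tame polynomials which violate the
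Malgrange condition. As noted in \cite{NS}, their examples become
cohomologically tame in another compactification. Ours do not.

Two questions are not decided here. Our manifolds $U$ are not affine spaces, so
the special case of polynomials, raised in \cite[\S 8]{Sa1}, remains open. We
also do not know whether Proposition \ref{p:ample} holds for arbitrary
compactifications.

The last section gives an explicit example on a hypersurface in $\bC^5$, and a
trivial $C^\infty$ fibration which is not even weakly tame.

\section{Tameness in general}\label{s:general}

An {\em affine manifold} is a smooth connected complex affine variety. Let
$f:U\to\bC$ be a non-constant regular function on an affine manifold of
dimension $d\ge2$. A {\em compactification} of $f$ is a variety $X$, containing
$U$ as a dense open subset, with a proper morphism $F:X\to\bC$ which extends
$f$. We make no assumption on the singularities of $X$.

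\medskip\noindent
{\bf Notations.} We write $j:U\to X$ for the inclusion, $D:=X\setminus U$,
$U_c:=f^{-1}(c)$ and $X_c:=F^{-1}(c)$. Since $U$ is affine, $D$ has pure
codimension one. We denote by $\Sigma_c(X)$ the closure of the set of points of
$D\cap X_c$ where the complex of vanishing cycles $\phi_{F-c}(Rj_*\bQ_U)$ has a
non-zero stalk.

\begin{definition}[\cite{NS}]\label{d:tame}
Suppose that $f$ has at most finitely many critical points.
\begin{itemize}
\item[(i)] $f$ is {\em cohomologically tame} if it has a quasi-projective
compactification $X$ such that $\Sigma_c(X)=\emptyset$ for all $c\in\bC$.
\item[(ii)] $f$ is {\em M-tame} if there are a closed algebraic embedding
$U\subset\bC^N$ and a point of $\bC^N$ such that the squared distance $\delta$
to this point has the following property. For every $\eta>0$ there is $R(\eta)$
such that the spheres $\{\delta=R\}$ are transversal to $U_t$ whenever
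$R\ge R(\eta)$ and $|t|\le\eta$.
\end{itemize}
\end{definition}

An M-tame function without critical points is a trivial $C^\infty$ fibration,
by Ehresmann's argument applied to vector fields tangent to the large spheres.

We first record the positive part of the comparison. For $U=\bC^d$ it is known,
see \cite{Pa,NS}. It will not be used in the later sections.

\begin{proposition}\label{p:ample}
Let $U\subset\bC^N$ be a closed embedding and let $X$ be the closure of the
graph of $f$ in $\bP^N\times\bC$. If $f$ is cohomologically tame with respect
to $X$, then it is M-tame in this embedding.
\end{proposition}

\begin{proof}
Let $\delta$ be the squared norm and let $t$ be the coordinate on $\bC$. The
critical sets of $f$ and of $\delta$ on $U$ are compact. If the conclusion
fails, the curve selection lemma gives a real analytic arc $p(s)$ in $X$, with
$p(0)\in D$ and $p(s)\in U$ for $s>0$, such that
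$df=\lambda(s)\,\partial\log\delta$ on $T_{p(s)}U$. Evaluate this equality on
$p'(s)$. The left side is bounded and
$|\partial\log\delta\,(p'(s))|\ge c/s$ for some $c>0$. Hence $\lambda(s)\to0$.

Let $x_0$ be a local equation of the hyperplane at infinity. The covector
$\nu(s)=dt-\lambda(s)\partial\log\delta$ is conormal to the graph of $f$. Since
$\log\delta+\log|x_0|^2$ is smooth at $p(0)$, the covector
$\nu(s)-\lambda(s)\,dx_0/x_0$ tends to $dt$. By \cite[Theorem 3.2]{Gi}, every
limit of conormal covectors translated by $\lambda\,dx_0/x_0$, with
$\lambda\to0$, lies in the characteristic variety of $Rj_*\bQ_U$. But
cohomological tameness is equivalent to the absence of $dt$ from this variety
over $D$, see \cite[Introduction]{NS}.
\end{proof}

\section{Compactifications in codimension one}\label{s:codim}

Along a divisor of $X_0$, the absence of vanishing cycles determines the local
form of a normal compactification.

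\begin{lemma}\label{l:codim}
Suppose that $f$ has no critical point on $U_0$, and let $X$ be a normal
compactification. Let $\Delta\subset D\cap X_0$ be an irreducible subvariety of
dimension $d-2$ which is not contained in $\Sigma_0(X)$. Then there is a point
of $\Delta$ at which $X$ is smooth and has local analytic coordinates
$(t,s,y_1,\dots,y_{d-2})$ with $F=t$ and $D=\{s=0\}$.
\end{lemma}

\begin{proof}
For $p\in D\cap X_0$, let $N_p$ be a small conical neighbourhood of $p$ in $X$
and let $M_p$ be the Milnor fibre of $F$ at $p$. The stalks at $p$ of
$Rj_*\bQ_U$ and of its nearby cycles compute the cohomology of
$N_p\setminus D$ and of $M_p\setminus D$ respectively.

Let $\sigma:Y\to X$ be a resolution, isomorphic over $U$, such that
$\sigma^{-1}(D\cup X_0)$ is a simple normal crossing divisor. For a component
$E$ of this divisor, let $m_E\ge0$ be the order of $F\circ\sigma$ along $E$,
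and let $E^\circ$ be the set of points of $E$ which lie on no other component.
Integrating the local Euler characteristics over $\sigma^{-1}(p)$, as in
A'Campo's formula \cite{AC}, gives $\chi(N_p\setminus D)=0$ and
\begin{equation}\label{eq:acampo}
\chi(M_p\setminus D)=\sum_E m_E\,\chi\bigl(E^\circ\cap\sigma^{-1}(p)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:zero}
\chi(M_p\setminus D)=0\quad\text{for } p\in (D\cap X_0)\setminus\Sigma_0(X).
\end{equation}

Suppose that a component of $D$ is contained in $X_0$. At its general point $p$
the normal variety $X$ is smooth, and $M_p\setminus D$ is a non-empty disjoint
union of contractible pieces. By \eqref{eq:zero}, this component lies in
$\Sigma_0(X)$, so it does not contain $\Delta$. Therefore $\Delta$ is a
component of $D\cap X_0$. We may replace $X$ by an affine open subset meeting
$\Delta$ and assume that $D\cap X_0=\Delta$ and that \eqref{eq:zero} holds on
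all of $\Delta$. Now $U_0$ is dense in $X_0$. Thus $X_0$ is a generically
reduced Cartier divisor on a normal variety, and so it is reduced.

Embed $X$ in an affine space and take a general affine subspace $\Lambda$ of
codimension $d-2$, with equations $y_1=\dots=y_{d-2}=0$. It meets $\Delta$ in a
non-empty finite set. Let $p$ be a point of this set. By the Bertini theorems,
$S:=X\cap\Lambda$ is a normal surface, and the schemes $S_0:=X_0\cap\Lambda$
and $C:=D\cap\Lambda$ are reduced curves. Moreover, $\sigma^{-1}(\Lambda)$ is a
smooth surface transversal to all strata of the normal crossing divisor. It
resolves $S$ and has the same fibre over $p$ as $Y$. Let $M$ be the Milnor
fibre of $F_{|S}$ at $p$. Then $\chi(M\setminus C)$ is also given by the right
side of \eqref{eq:acampo}, so it is zero.

The curve $M$ is a smoothing of the reduced germ $(S_0,p)$. By Buchweitz and
Greuel \cite{BG}, $M$ is connected and $b_1(M)$ equals the Milnor number
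$\mu(S_0,p)$, which vanishes only if the germ is smooth. The set $M\cap C$
consists of $k\ge1$ points, where $k$ is the local degree of $F_{|C}$. We get
\[ 0=\chi(M\setminus C)=1-\mu(S_0,p)-k, \]
hence $\mu(S_0,p)=0$ and $k=1$.

The smooth curve germ $S_0$ is cut out from $X$ by the $d-1$ equations
$F,y_1,\dots,y_{d-2}$, so $X$ is smooth at $p$. Let $s$ be a reduced local
equation of $D$. Since $k=1$, the functions $F,s,y_1,\dots,y_{d-2}$ define a
reduced point. They are the required coordinates.
\end{proof}

\section{Rigidity at infinity}\label{s:rigid}

According to the classical rigidity lemma, a morphism which contracts one fibre
of a proper family contracts the connected components of the nearby fibres too.
For affine fibres this is false, but under a hypothesis on the target its
failure forces vanishing cycles at infinity.

A {\em polynomial curve} in an affine variety $Z$ is a non-constant morphism
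$\bC\to Z$.

\begin{theorem}\label{t:rigid}{\bf (Rigidity at infinity)}\\
Suppose that $f$ has no critical point on $U_0$. Let $\pi:U\to Z$ be a morphism
to an affine variety such that:
\begin{itemize}
\item[(a)] $\pi(U_0)$ is a single point $o$, through which passes no polynomial
curve in $Z$;
\item[(b)] $\pi$ is not locally constant on the general fibre of $f$.
\end{itemize}
Then $\dim\Sigma_0(X)\ge d-2$ for every compactification $X$ of $f$.
\end{theorem}

The polynomial curves arise from the following rescaling argument.

\begin{lemma}\label{l:bubble}
Let $Z\subset\bC^N$ be a closed subvariety containing $0$. Let $\pi(t,s)$ be a
holomorphic map to $Z$, defined for small $(t,s)\in\bC^2$ with $s\ne0$, and
having a pole along $s=0$. If $\pi(0,s)\equiv0$, then there is a polynomial
curve in $Z$ through $0$.
\end{lemma}

\begin{proof}
Write $\pi(t,s)=\sum_{k=1}^m a_k(t)s^{-k}+\pi_+(t,s)$, where $a_k$ and $\pi_+$
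are holomorphic and the $a_k$ are not all zero. The hypothesis gives $a_k(0)=0$
and $\pi_+(0,0)=0$. Hence $\alpha:=\min_k({\rm ord}\,a_k)/k$ is positive and
finite. Let $t$ tend to $0$ through positive real values. The limits
$c_k:=\lim a_k(t)t^{-\alpha k}$ exist and are not all zero. For every
$\tau\in\bC^*$ we have
\[ \lim \pi(t,t^\alpha/\tau)=\sum_{k=1}^m c_k\tau^k. \]
As $Z$ is closed, the right side is a polynomial curve in $Z$. Its value at
$\tau=0$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
The normalisation $X'\to X$ is finite and is an isomorphism over $U$. Since
vanishing cycles commute with proper direct images, $\Sigma_0(X)$ is the image
of $\Sigma_0(X')$. We may thus assume that $X$ is normal. Embed $Z$ in $\bC^N$
with $o=0$.

There is a component $D'$ of $D$ which dominates $\bC$ and along which $\pi$
has a pole. Otherwise, by normality, $\pi$ would extend regularly to the
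complement of finitely many fibres of $F$. It would then be locally constant on
the remaining fibres, since these are compact, and this contradicts (b).

Since $F$ is proper, $F(D')=\bC$. Thus $D'\cap X_0$ is non-empty, of pure
dimension $d-2$. Suppose that one of its components is not contained in
$\Sigma_0(X)$. Lemma \ref{l:codim} gives coordinates $(t,s,y)$ at a point of
$D'$, in which $D=D'=\{s=0\}$. The map $\pi(t,s,y)$ has a pole along $s=0$ and
vanishes for $t=0$, $s\ne0$. For a general fixed $y$, Lemma \ref{l:bubble} then
contradicts (a). Hence $D'\cap X_0\subset\Sigma_0(X)$.
\end{proof}

\section{Degeneration to the tangent space}\label{s:tangent}

Let $B$ be an affine manifold of dimension $n$ and let $b\in B$. Choose a closed
embedding $B\subset\bC^N$ with $b=0$. We use the deformation to the normal cone
of $b$, namely
\[ U_B:=\text{closure of }\{(\xi,t)\in\bC^N\times\bC^*\mid t\xi\in B\}
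\text{ in }\bC^N\times\bC,\qquad f_B(\xi,t):=t. \]
The coordinate ring of $U_B$ is the subalgebra of $\cO(B)[t,t^{-1}]$ generated
by $t$ and $t^{-1}\mathfrak m_b$, where $\mathfrak m_b$ is the ideal of $b$.
Therefore $(U_B,f_B)$ depends only on $(B,b)$, and not on the embedding.

Near $0$, the manifold $B$ is the graph $\xi''=q(\xi')$ of a holomorphic map
defined on an open subset of $T_0B$, with $q=O(|\xi'|^2)$. Near any point with
$t=0$, the space $U_B$ is then the graph $\xi''=q(t\xi')/t$. Hence $U_B$ is an
affine manifold of dimension $n+1$ and $f_B$ has no critical point. Its fibres
are $t^{-1}B$ for $t\ne0$ and $T_0B$ for $t=0$. The morphism
\begin{equation}\label{eq:contr}
U_B\to B,\qquad(\xi,t)\mapsto t\xi,
\end{equation}
contracts the zero fibre to $b$ and is an isomorphism on every other fibre.

\begin{definition}\label{d:star}
A closed algebraic embedding $B\subset\bC^N$ is {\em star-shaped at $b$} if
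$b=0$ and the squared norm has no critical point on $B\setminus\{0\}$.
\end{definition}

\begin{lemma}\label{l:Mtame}
If $B$ has a star-shaped embedding at $b$, then $f_B$ is M-tame.
\end{lemma}

\begin{proof}
Construct $U_B$ from this embedding and put $\delta=|\xi|^2+|t|^2$. On each
fibre of $f_B$, including the linear space $T_0B$, the only critical point of
$\delta$ is $\xi=0$. Any $R(\eta)>\eta^2$ will do.
\end{proof}

Star-shaped embeddings exist for many manifolds other than $\bC^n$. We postpone
the proof of the next statement to \S\ref{s:proof}.

\begin{theorem}\label{t:star}{\bf (Star-shaped embeddings)}\\
Let $Z$ be a contractible affine manifold and let $B=Z\times\bC^k$, where
$k\ge1$ and $\dim B\ge3$. For every $b\in B$ there is an embedding of $B$ which
is star-shaped at $b$.
\end{theorem}

We take for $Z$ one of the surfaces of tom Dieck and Petrie \cite{DP}:
\begin{equation}\label{eq:Z}
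Z=\{\Theta=0\}\subset\bC^3,\qquad
\Theta(x,y,z)=\frac{(xz+1)^5-(yz+1)^2}{z}-1 .
\end{equation}
The properties we need are known, see \cite{DP,KM}, and have a short proof.

\begin{lemma}\label{l:Z}
The surface \eqref{eq:Z} is smooth and contractible, and no polynomial curve in
$Z$ passes through the point $o=(0,-1,1)$.
\end{lemma}

\begin{proof}
Put $P=xz+1$ and $Q=yz+1$, so that $z=P^5-Q^2$ on $Z$. The set
$L=Z\cap\{z=0\}$ is the line $5x-2y=1$, and $\partial\Theta/\partial x=5$ along
it. The map $(P,Q)$ identifies $Z\setminus L$ with $\bC^2\setminus\Gamma$,
where $\Gamma=\{P^5=Q^2\}$. So $Z$ is smooth and connected, and $\chi(Z)=1$. A
meridian of $L$ is mapped to a meridian of $\Gamma$ near its smooth point
$(1,1)$, and this loop normally generates $\pi_1(\bC^2\setminus\Gamma)$. Hence
$Z$ is simply connected. Since $Z$ has the homotopy type of a $2$-complex and
$\chi(Z)=1$, it is contractible.

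Consider a morphism $\bC\to Z$ through $o$ and view $x,y,z,P,Q$ as polynomials
in one variable. Then $z\not\equiv0$. The polynomials $P$ and $Q$ are coprime,
because a common zero would be a zero of $z$, where $P=1$.

Suppose that $\deg P=m>0$. Since $z$ divides $P-1$, we have $\deg z\le m$, and
so $\deg Q=5m/2$. We use the usual Wronskian identity
\[ P^4(5P'Q-2PQ')=z'Q-2zQ'. \]
The left side is non-zero, as $P^5/Q^2$ is not constant, and its degree is at
least $4m$. The right side has degree less than $7m/2$. This is impossible, so
$P$ is constant.

If $P\ne1$, then $xz=P-1$ shows that $z$ is constant, and so is $Q$. If $P=1$,
then $z=1-Q^2\not\equiv0$, and $Q-1=yz$ gives $y(1+Q)=-1$; again $Q$ and $z$
are constant. In both cases $x$ and $y$ are constant as well.
\end{proof}

\begin{theorem}\label{t:main}
For every $d\ge4$ there are an affine manifold $U$ of dimension $d$,
diffeomorphic to $\bR^{2d}$, and an M-tame function $f:U\to\bC$ such that
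\[ \dim\Sigma_0(X)\ge d-2\quad\text{for every compactification } X
\text{ of } f. \]
In particular, $f$ is not cohomologically tame.
\end{theorem}

\begin{proof}
Let $Z$ and $o$ be as in Lemma \ref{l:Z}. Put $B=Z\times\bC^{d-3}$, $b=(o,0)$
and $(U,f)=(U_B,f_B)$. By Theorem \ref{t:star} and Lemma \ref{l:Mtame}, $f$ is
M-tame. Having no critical point, it is a trivial $C^\infty$ fibration with
fibre $\bC^{d-1}$. Let $\pi:U\to Z$ be the composition of \eqref{eq:contr} with
the projection to $Z$. It maps $U_0$ to $o$ and every other fibre onto $Z$.
Theorem \ref{t:rigid} applies.
\end{proof}

\section{Functions with prescribed Milnor number}\label{s:mu}

The functions just constructed have no critical points. We now add critical
points without changing the conclusion.

\begin{theorem}\label{t:mu}
For every $\mu\ge1$ and every even $d\ge6$ there is an M-tame function on an
affine manifold of dimension $d$, with exactly $\mu$ critical points, all
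non-degenerate, such that $\dim\Sigma_0(X)\ge d-2$ for every
compactification~$X$.
\end{theorem}

\begin{proof}
Let $n=d/2$, $B=Z\times\bC^{n-2}$ and $b=(o,0)$. Construct
$U_B\subset\bC^N\times\bC$ from an embedding which is star-shaped at $b$, and
put $r=|\xi|^2$. The $n$ functions $P-1,Q,w_1,\dots,w_{n-2}$, where the $w_i$
are the coordinates of $\bC^{n-2}$, generate $\mathfrak m_b$. Pulling them back
by \eqref{eq:contr} and dividing by $t$ gives a regular map
$h=(h_1,\dots,h_n):U_B\to\bC^n$. It vanishes exactly on the line $\{\xi=0\}$,
and $(h,t)$ are local coordinates along this line.

Let $g(t)$ be a polynomial of degree $\mu$ with simple non-zero roots. Define
\[ U=\Bigl\{(\xi,t,u)\in U_B\times\bC^n \Bigm|
\sum_i u_ih_i(\xi,t)=g(t)\Bigr\},\qquad f=t. \]
This hypersurface is smooth, since the roots of $g$ are simple. It is
connected, since it is an affine bundle over $\{h\ne0\}$ and the remaining part
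has smaller dimension. The critical points of $f$ are given by $\xi=0$, $u=0$,
$g(t)=0$. Near each of them $(h,u)$ are coordinates on $U$ and
$g(f)=\sum u_ih_i$, so they are non-degenerate. None lies on $U_0$. The natural
morphism $U\to Z$ maps $U_0$ to $o$ and the other fibres onto $Z$. Theorem
\ref{t:rigid} gives the assertion about $\Sigma_0(X)$.

It remains to prove that $f$ is M-tame. In what follows, differentials are
taken with $t$ fixed. On the closed subset $\{r\ge1\}$ of $U_B$, neither $h$
nor $\partial r$ vanishes. The function
\[ \kappa:=\frac{|g(t)|^2\,\bigl\|\partial|h|^2\bigr\|}{|h|^4\,\|\partial r\|} \]
is continuous and semi-algebraic there, so $\kappa\le C(r+|t|^2)^e$ for some
$C$ and some positive integer $e$. Fix an integer $\ell>e+1$. Adding suitable
multiples of the degree $\ell$ monomials in $\xi$ to the coordinates, we get a
closed embedding of $U$ with squared norm
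\[ \delta=r+r^\ell+|u|^2+|t|^2. \]

We must show that the smooth points of the fibres $U_t$, $|t|\le\eta$, at which
$\delta_{|U_t}$ is critical form a bounded set. At such a point there is a
Lagrange multiplier $\lambda\in\bC$ with
\[ \bar u_i=\lambda h_i,\qquad
(1+\ell r^{\ell-1})\,\partial r=\lambda\sum_iu_i\,dh_i
=|\lambda|^2\,\partial|h|^2 . \]
If $h=0$, then $\xi=0$ and $u=0$. Otherwise the equation of $U$ gives
$g(t)=\bar\lambda|h|^2$, and therefore
\begin{equation}\label{eq:lagrange}
|u|=\frac{|g(t)|}{|h|},\qquad
(1+\ell r^{\ell-1})\,\partial r=\frac{|g(t)|^2}{|h|^4}\,\partial|h|^2 .
\end{equation}
For $r\ge1$ this implies $1+\ell r^{\ell-1}=\kappa\le C(r+\eta^2)^e$. Hence $r$
is bounded. By the first equality in \eqref{eq:lagrange}, $u$ is bounded as
long as $\xi$ stays away from $0$. For $\xi$ near $0$ and $|t|\le\eta$ we have
$\|\partial r\|\le C_1|h|$ and $\|\partial|h|^2\|\ge C_2|h|$, with positive
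constants. The second equality then gives $|g(t)|\le C_3|h|^2$, so
$|u|\le C_3|h|$ is bounded in this region too.
\end{proof}

\section{Proof of Theorem \ref{t:star}}\label{s:proof}

We abbreviate ``smooth and strictly plurisubharmonic'' to {\em spsh}. Two
results from the literature will be used.

\medskip\noindent
{\em The Stein h-cobordism theorem} (Cieliebak and Eliashberg
\cite[Chapter 15]{CE1}, \cite[\S4]{CE2}). Let $W$ be a compact complex
cobordism of complex dimension $n\ge3$. Suppose that $W$ and $\partial_\pm W$
are simply connected and that $H_*(W,\partial_-W;\bZ)=0$. Suppose that $W$
carries an spsh Morse function, with all indices less than $n$, which has
$\partial_-W$ and $\partial_+W$ as its lowest and highest level sets, both
regular. Then, for the same complex structure, $W$ carries such a function
without critical points.

\medskip\noindent
{\em The Bergman kernel expansion} (Tian \cite{Ti}, Catlin, and Zelditch
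\cite[Theorem 1]{Ze}). Let $\mathcal L$ be a line bundle with a smooth metric of
positive curvature on a compact complex $n$-manifold. Let
$\beta_p=\sum_i\|s_i\|^2$, where $(s_i)$ is an orthonormal basis of
$H^0(\mathcal L^p)$ for the volume form of the curvature. Then $p^{-n}\beta_p$
tends to a positive constant in the $C^1$ norm as $p\to\infty$.

\medskip
We also use the regularised maximum of two spsh functions
\cite[Lemma I.5.18]{De}. It is spsh, and it equals the ordinary maximum wherever
the two functions differ by more than a prescribed small amount. Its
differential is a convex combination of their differentials.

Embed $Z$ in an affine space. After a translation we get a product embedding
$B=Z\times\bC^k\subset\bC^N$ with $b=0$. Let $z_1,\dots,z_N$ be the coordinates
and put $n=\dim B$. On $B$ we write
\[ r=|z|^2=r_Z+|w|^2, \]
where $w\in\bC^k$ and $r_Z$ is the squared norm on $Z$.

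\medskip\noindent
(I). {\em There is an spsh function $\varphi$ on $B$, with $0$ as its only
critical point, which is an increasing affine function of $r$ near $0$ and
also outside a compact set.}

The semi-algebraic function $r$ has finitely many critical values, and they are
those of $r_Z$. Choose $\varepsilon$ and $R>8\varepsilon>0$ so that the
non-zero ones lie in $(2\varepsilon,R/4)$. Put $W=\{\varepsilon\le r\le R\}$.

Take a $C^2$-small function $\gamma$ on $Z$, supported in
$\{2\varepsilon\le r_Z\le R/4\}$, such that $r_Z+\gamma$ is Morse. Take a
cut-off function $\chi$ which equals $1$ near $0$ and vanishes beyond $R/4$.
For $\gamma$ small enough, $r+\chi(|w|^2)\gamma$ is spsh, takes values in
$[\varepsilon,R]$ on $W$, and equals $r$ near $\partial W$. Its derivative in
$w_i$ is $\bar w_i(1+\chi'\gamma)$, so its critical points lie on $\{w=0\}$.
They are the critical points of $r_Z+\gamma$, they are non-degenerate, and
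their indices are at most $\dim Z<n$.

The set $\{r\le R\}$ is a deformation retract of $B$, hence contractible, and
$\{r\le\varepsilon\}$ is a ball. Thus $W$ and $\partial_-W$ are simply
connected and $H_*(W,\partial_-W;\bZ)=0$. Since $W$ is obtained from
$\partial_+W$ by attaching handles of index greater than $n\ge3$, the boundary
$\partial_+W$ is also simply connected. The Stein h-cobordism theorem gives an
spsh function $\psi:W\to[0,1]$ without critical points, equal to $0$ on
$\partial_-W$ and to $1$ on $\partial_+W$.

Extend $\psi$ smoothly a little beyond $W$. For $a>0$ small and $a'>0$ large,
consider the function equal to $a(r-\varepsilon)$ on $\{r\le\varepsilon\}$, to
$\psi$ on $W$, and to $1+a'(r-R)$ on $\{r\ge R\}$. In a thin collar around each
of $\partial_\pm W$ it is the maximum of two spsh functions, both strictly
increasing along $\nabla r$. Regularising these two maxima gives $\varphi$.

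\medskip
Fix $R_1>R$ such that $\varphi$ is affine in $r$ near $\{r\ge R_1\}$, and put
$K=\{r\le3R_1\}$. By a partition of unity we choose a smooth real vector field
$\theta$ on $B$ with the following properties:
\begin{itemize}
\item[$-$] $\theta\varphi>0$ on $B\setminus\{0\}$;
\item[$-$] $\theta=\nabla r$ on $\{r\ge R_1\}$, for the metric induced by
$\bC^N$;
\item[$-$] near $0$, $\theta$ is the radial field of a holomorphic chart.
\end{itemize}
Then $\theta(\log r)$ tends to $2$ at the origin, so $\theta(\log r)\ge1$ on
$V\setminus\{0\}$ for some open neighbourhood $V$ of $0$. After multiplying
$\varphi$ by a large constant we have
\begin{equation}\label{eq:theta}
\theta(\log r+\varphi)\ge1\quad\text{on } K\setminus\{0\}.
\end{equation}

\medskip\noindent
(II). {\em There are regular functions $g_1,\dots,g_m$ on $B$, vanishing at
$0$, such that $\Phi=\sum|g_i|^2$ satisfies $\theta\Phi>0$ on
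$K\setminus\{0\}$.}

Let $\bar B$ be a resolution of the closure of $B$ in $\bP^N$, obtained by
blowing up centres at infinity. Let $H$ be the pull-back of the hyperplane at
infinity. Subtracting a suitable exceptional divisor from a large multiple of
$H$ gives an ample effective divisor $A$ with support $\bar B\setminus B$.
Choose a positively curved metric on $\cO(A)$ and put
$\varphi_A=-\log\|s_A\|^2$, where $s_A$ is the canonical section. This is an
spsh exhaustion function on $B$.

Take $c$ such that $K\subset\{\varphi_A<c\}$. For a large integer $\nu$, the
function $\nu(\varphi_A-c-1)$ is less than $\varphi-1$ on $\{\varphi_A\le c\}$
and greater than $\varphi+1$ on $\{\varphi_A=c+2\}$. Define $\tilde\varphi$ as
the regularised maximum of $\varphi$ and $\nu(\varphi_A-c-1)$ on
$\{\varphi_A\le c+2\}$, and as $\nu(\varphi_A-c-1)$ elsewhere. Then
$\tilde\varphi=\varphi$ near $K$, and $e^{-\tilde\varphi}$ defines a smooth
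metric of positive curvature on $\cO(\nu A)$ over $\bar B$.

Let $\hat B$ be the blow-up of $\bar B$ at $0$, with exceptional divisor $E$.
The functions $z_1,\dots,z_N$ generate $\cO(H-E)$. They define a morphism
$\hat B\to\bP^{N-1}$ which embeds $E$. Thus $r^{-1}$ defines a smooth metric on
$\cO(H-E)$, whose curvature is the pull-back of the Fubini--Study form. Put
$v=\log r+\tilde\varphi$. Then $e^{-v}$ defines a smooth metric on
\[ \mathcal L=\cO(H-E+\nu A). \]
Its curvature is a sum of two semi-positive forms. The form coming from
$\tilde\varphi$ vanishes only on vectors tangent to $E$, and on these the other
form is positive. Hence the curvature is positive.

The sections of $\mathcal L^p$ are regular functions $g$ on $B$ which vanish at
$0$, and their pointwise squared norm is $|g|^2e^{-pv}$. For an orthonormal
basis $(g_i)$ we obtain $\Phi=e^{pv}\beta_p$ on $B\setminus\{0\}$. The radial
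field lifts to a smooth vector field on the blow-up. The Bergman kernel
expansion therefore shows that $\theta(\log\beta_p)\to0$ uniformly on
$K\setminus\{0\}$. By \eqref{eq:theta}, for large $p$,
\[ \theta(\log\Phi)=p\,\theta v+\theta(\log\beta_p)\ge p-1>0
\quad\text{on }K\setminus\{0\}. \]

\medskip\noindent
(III). {\em For $\alpha>0$ small and $\ell$ a large integer, the function
\[ \rho=\Phi+\alpha r+\Bigl(\frac r{2R_1}\Bigr)^{\ell} \]
satisfies $\theta\rho>0$ on $B\setminus\{0\}$.}

On $V\cap K\setminus\{0\}$ and on $\{R_1\le r\le3R_1\}$, both $\theta\Phi$ and
$\theta r$ are positive, so there is nothing to prove.

On the compact set $\{r\le R_1\}\setminus V$, the function $\theta\Phi$ has a
positive lower bound. The derivatives of the other two terms tend uniformly to
zero there as $\alpha\to0$ and $\ell\to\infty$.

On the closed set $\{r\ge3R_1\}$ we have $\theta r=\|\nabla r\|^2>0$, and
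$\theta\Phi/\theta r$ is continuous and semi-algebraic. Its absolute value is
therefore at most $Cr^e$, for some $C$ and $e$ which do not depend on $\alpha$
or $\ell$. For $\ell>e+1$ it follows that
\[ \frac{\theta\rho}{\theta r}\ \ge\
r^e\Bigl(\ell\,(3/2)^{\ell}\,(3R_1)^{-e-1}-C\Bigr), \]
which is positive for large $\ell$. This proves (III).

\medskip
Finally, $\rho=|G|^2$, where the components of the regular map $G$ are the
$g_i$, the functions $\sqrt\alpha\,z_i$, and suitable multiples of the degree
$\ell$ monomials in $z$. All of them vanish at $0$. Since they include non-zero
multiples of all the $z_i$, the map $G$ is a closed embedding of $B$. By (III)
it is star-shaped at $b$. \qed

\section{Examples}\label{s:examples}

\begin{example}\label{e:explicit}
For $d=4$, the function of Theorem \ref{t:main} is the coordinate $t$ on the
smooth hypersurface
\[ U=\bigl\{(x,y,z,w,t)\in\bC^5\bigm| t^{-1}\,\Theta(tx,\,ty-1,\,tz+1)=0\bigr\}, \]
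where
\[ \Theta=x^5z^4+5x^4z^3+10x^3z^2+10x^2z+5x-y^2z-2y-1. \]
The equation of $U$ is polynomial because $\Theta(0,-1,1)=0$. The zero fibre is
the linear space $\{5x=z\}\simeq\bC^3$, and all other fibres are isomorphic to
$Z\times\bC$. The embedding in which we have proved M-tameness is a different
one, supplied by Theorem \ref{t:star}.
\end{example}

\begin{example}\label{e:three}
The variable $w$ does not occur in the above equation, but it cannot be
omitted. Without it we get the function $f_Z$ on the threefold $U_Z$. All its
fibres are contractible, and by Theorem \ref{t:rigid} it is not cohomologically
tame. It is not M-tame either. Otherwise $Z$ would be diffeomorphic to $\bR^4$,
hence isomorphic to $\bC^2$ by Ramanujam's theorem \cite{Ra}, contrary to Lemma
\ref{l:Z}. A function may thus become M-tame when its source is multiplied
by~$\bC$.
\end{example}

\begin{example}\label{e:ramanujam}
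A trivial $C^\infty$ fibration need not be weakly tame. Let $M$ be Ramanujam's
contractible surface of log general type \cite{Ra}. It is not covered by
polynomial curves, so we can choose $o\in M$ lying on none of them. Put
$B=M\times M$ and $b=(o,o)$. By Theorem \ref{t:rigid}, $f_B$ is not
cohomologically tame.

Embed $B$ with $b=0$. Smale's h-cobordism theorem, applied as in
\S\ref{s:proof}(I), gives a smooth function $\rho$ on $B$ with $0$ as its only
critical point, which equals the squared norm near $0$ and outside a compact
set. The function $\rho(t\xi)/|t|^2$ extends smoothly to $U_B$, is proper over
compact sets of values of $t$, and has $\xi=0$ as its only critical point on
each fibre. Ehresmann's argument shows that $f_B$ is a trivial $C^\infty$
fibration with fibre $\bR^8$.

If $f_B$ were M-tame, the restrictions of $\delta$ to the fibres over $[0,1]$
would form a Stein deformation of finite type from $\bC^4$ to $B$. By the lemmas
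of \cite[\S2]{SS}, the Stein manifold $M\times M$ would then embed
symplectically in the standard $\bC^4$. Seidel and Smith
\cite[Theorem 1]{SS} proved that it embeds in no subcritical Stein manifold.
Hence $f_B$ is not M-tame.
\end{example}

\end{document}
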